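\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{hypothesis}[definition]{Hypothesis}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\exprod}{\bigwedge\nolimits}
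\newcommand{\bidual}{\bigcap\nolimits}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\PR}{PR}

\begin{document}

\title[Higher rank Euler systems in exterior powers]{On the non-existence of higher rank Euler systems\\ in exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrin-Riou conjectured that a $p$-adic representation coming from geometry has an Euler system with values in exterior powers of Galois cohomology groups. We show that, in this form, the conjecture is false for every strongly irreducible representation with infinite image for which the predicted rank is at least two: every such system of rank at least two is torsion. More precisely, the denominators of a non-zero Euler system with values in exterior biduals grow like a positive power of the degree along a sequence of fields. We also determine the least power of the Euler factors for which systems in exterior powers can exist. As applications, we refute the conjecture for all abelian varieties over number fields of degree at least three, and we show that Rubin--Stark elements have no common denominator over any number field with more than one archimedean place.
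\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euler systems are the main source of upper bounds for the Selmer groups of $p$-adic representations. In the form given to them by Kolyvagin \cite{Ko} and Rubin \cite{Ru2}, they consist of one cohomology class over each field in a large family of abelian extensions of a number field. This suits cyclotomic units, elliptic units and Kato's zeta elements, because in each of these cases the relevant cohomology has generic rank one over the group ring.

For most representations the generic rank $r$ is larger. Perrin-Riou \cite{PR} therefore proposed that an Euler system should consist of elements of the $r$-th exterior powers of the cohomology groups, and predicted that every representation coming from geometry has such a system related to its $L$-values. Loeffler and Zerbes \cite{LZ} extended the prediction to systems of other ranks that satisfy local conditions at $p$.

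It has long been known that integrality is delicate when $r>1$. Rubin \cite[\S4]{Ru1} found Stark elements that lie outside the exterior power of the unit group, and Popescu \cite{Po} found related examples over function fields. Burns and Sano \cite{BS} accordingly replaced exterior powers by the larger `exterior biduals', and constructed systems of this kind from determinants of cohomology. The module of all bidual systems has since been studied by Daoud \cite{Da} and by Sakamoto and Kurihara \cite{SK}. These works leave open whether systems in the original sense exist. The examples concern individual elements for the multiplicative group. They do not exclude that a fixed multiple of an Euler system lies in exterior powers, and they say nothing about representations with large image.

In this article we show that, for a strongly irreducible representation with infinite image, there is no non-zero system in the original sense in any rank $r\ge2$. The prime $p$ and the base field are arbitrary, and no assumption is made on the residual representation. The passage to biduals is thus forced. Our results do not contradict the bidual form of the conjectures, whose relation to $L$-values remains open.

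The proof compares two orders of vanishing. We construct abelian extensions $F/F'$, ramified at one new prime $\fl$, such that $r$ fixed linear forms vanish at a prescribed zero of the Euler factor at $\fl$ on \emph{every} class corestricted from $F$. An element of the $r$-th exterior power then vanishes there to order $r$, whereas the norm relation supplies a zero of order only one.

The local calculation involved is the one behind Kolyvagin's comparison of finite and singular parts (see \cite[Ch.~IV]{Ru2}). Auxiliary tame extensions are used in place of $\ZZ_p$-extensions as in Taylor--Wiles patching. Frobenius elements are prescribed by means of commutators, as in the Euler system arguments of Xu \cite{Xu} and in the work of OpenAI and of Fan and Wan on which he builds.

\subsection{Notation and set-up}

\subsubsection{Arithmetic}

We fix a prime $p$ (possibly $2$), a number field $K$, and a finite extension $E$ of $\QQ_p$ with ring of integers $\cO$. The valuation $v$ on $\overline{E}$ is normalised by $v(p)=1$. Let $T$ be a free $\cO$-module of rank $d\ge1$ with a continuous action of $G_K$, and put $V=E\otimes_\cO T$. We fix a finite set $S$ of places of $K$ that contains the archimedean and $p$-adic places and outside of which $T$ is unramified. For a $G_K$-module $W$ we write $K(W)$ for the fixed field of the kernel of the action. We put
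\[
d_-(V)=\sum_{w\mid\infty}\dim_E H^0(K_w,V^*(1)).
\]

For a prime $\fq$ of $K$, let $K(\fq)$ be the maximal $p$-extension of $K$ inside the ray class field modulo $\fq$. For $\fq\notin S$, let $\Fr_\fq$ be an arithmetic Frobenius element and set
\[
P_\fq(x)=\det\bigl(1-\Fr_\fq^{-1}x\mid T^*(1)\bigr)\in\cO[x].
\]
We fix an abelian extension $\cK/K$ and write $\Omega$ for its set of finite subextensions. For $F\in\Omega$ we put $\Delta_F=\Gal(F/K)$, and we let $S(F)$ be the union of $S$ and the set of primes that ramify in $F$.

\subsubsection{Galois cohomology}

For a finite set of places $U\supseteq S$, let $G_{K,U}$ be the Galois group of the maximal extension of $K$ unramified outside $U$. For $F\in\Omega$, let $T_F$ be $T\otimes_\cO\cO[\Delta_F]$ with the action $g(t\otimes a)=gt\otimes g^{-1}a$. If $U\supseteq S(F)$, then Shapiro's lemma identifies $H^1(\cO_{F,U},T)$ with $H^1(G_{K,U},T_F)$, and corestriction with the map induced by the projection of group rings. We set
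\[
M_F=H^1(\cO_{F,S(F)},T).
\]
For $\fq\notin S(F)$ one has
\begin{equation}\label{euler-factor}
P_\fq(\Fr_\fq^{-1})={\det}_{\cO[\Delta_F]}\bigl(1-(\mathrm{N}\fq)^{-1}\Fr_\fq\mid T_F\bigr).
\end{equation}

\subsubsection{Algebra}

Let $\Delta$ be a finite abelian group and $M$ a finitely generated $\cO[\Delta]$-module. Exterior powers are taken over $\cO[\Delta]$. Maps $\varphi_1,\dots,\varphi_r$ in $\Hom_{\cO[\Delta]}(M,\cO[\Delta])$ define a map
\[
\varphi_1\wedge\dots\wedge\varphi_r\colon E\otimes\exprod^rM\to E[\Delta],\qquad x_1\wedge\dots\wedge x_r\mapsto\det(\varphi_i(x_j)).
\]
The exterior bidual $\bidual^rM$ is the set of elements of $E\otimes\exprod^rM$ that every such map sends into $\cO[\Delta]$. It contains the image of $\exprod^rM$.

The \emph{denominator} $\den(x)$ of an element $x\in E\otimes\exprod^rM$ is the least $p^h$, with $h\ge0$, such that $p^hx$ lies in the image of $\exprod^rM$. Neither denominators nor membership of the bidual change when $E$ is replaced by a finite extension. We shall enlarge $E$ freely so that it contains the eigenvalues and character values under discussion.

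\subsection{Statement of the conjecture and main results}

\subsubsection{Modules of Euler systems}

It is convenient to allow a power of the Euler factors in the norm relations.

\begin{definition}\label{system-def}
Let $r,t\ge1$. A \emph{rational system of rank $r$ and exponent $t$} is a family $\eta=(\eta_F)_{F\in\Omega}$ of elements $\eta_F\in E\otimes\exprod^rM_F$ such that, whenever $F\subseteq F'$,
\[
\cores_{F'/F}(\eta_{F'})=\prod_{\fq\in S(F')\setminus S(F)}P_\fq(\Fr_\fq^{-1})^t\cdot\eta_F
\quad\text{in } E\otimes\exprod^rH^1(\cO_{F,S(F')},T).
\]
Here corestriction is applied to each factor of an exterior product. We call $\eta$ an \emph{Euler system} if $\eta_F\in\bidual^rM_F$ for all $F$, and a \emph{Perrin-Riou system} if $\den(\eta_F)=1$ for all $F$. These form modules $\ES_r^t(T,\cK)\supseteq\PR_r^t(T,\cK)$. We omit $t$ when $t=1$.
\end{definition}

\subsubsection{Hypotheses}

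The following are assumed throughout.

\begin{hypothesis}\label{hyp-V}
The representation $V$ is semisimple, and $H^0(L,V)=0$ for every finite extension $L$ of $K$.
\end{hypothesis}

\begin{hypothesis}\label{hyp-K}
The field $\cK$ contains $K(\fq)$ for all but finitely many primes $\fq$, and it contains a $\ZZ_p$-extension $K_\infty$ of $K$.
\end{hypothesis}

We say that $V$ is \emph{strongly irreducible} if its restriction to each open subgroup of $G_K$ is absolutely irreducible. Such a representation satisfies Hypothesis \ref{hyp-V} unless it is a character of finite order.

\subsubsection{The conjecture and the main results}

Of the predicted relation to $L$-values we retain only the consequence that the system is non-zero.

\begin{conjecture}[Perrin-Riou; see \cite{PR} and \cite{LZ}]\label{PR-conj}
If $V$ comes from geometry and $r=d_-(V)$ is positive, then $\PR_r(T,\cK)\neq0$.
\end{conjecture}

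\begin{remark}
In \cite{PR} the base field is $\QQ$ and the classes lie in exterior powers of Iwasawa cohomology. Projection to finite layers then gives a system in our sense.

Some authors use $H^1(F,T)$ in place of $M_F$. The two agree if $V$ is pure of weight different from $-2$. Indeed, at a place $w$ outside $S$, the restriction of a class to inertia lies in $T(-1)^{\Fr_w=1}$, which is then zero.
\end{remark}

The numbers in parentheses below refer to the precise statements in the body of the article.

\begin{theorem}[\ref{main}]\label{main-pre}
Let $r\ge2$, and suppose that $V$ is strongly irreducible or that $r>d$. Then
\[
\PR_r(T,\cK)=0 .
\]
Moreover, for each non-zero $\eta\in\ES_r(T,\cK)$ there are a constant $c>0$ and fields $F\in\Omega$ of arbitrarily large degree such that
\[
\den(\eta_F)\ge c\,[F:K]^{1/((r+3)(4d+1))}.
\]
\end{theorem}

Conjecture \ref{PR-conj} therefore fails whenever $V$ is strongly irreducible and $d_-(V)\ge2$. Since the rank is arbitrary, the theorem also excludes systems of rank at least two with local conditions, as in \cite{LZ}, if these are required to lie in exterior powers. One always has $\den(\eta_F)\le[F:K]^{r+1}$ (Remark \ref{upper}), so a power of the degree is the correct order of growth.

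The obstruction disappears exactly when the Euler factors are raised to the $r$-th power.

\begin{theorem}[\ref{main} and \ref{sharp}]
Suppose that $V$ is strongly irreducible and that $\ES_{s}(T,\cK)\ne0$ for some $s\ge r$. Then the least $t\ge1$ with $\PR_r^t(T,\cK)\neq0$ is $t=r$.
\end{theorem}

Finally we record two arithmetic consequences.

\begin{corollary}[\ref{stark}]
Suppose that $K$ has $r\ge2$ archimedean places. Then no positive integer multiplies all of the rank $r$ Rubin--Stark elements over $K$ into the exterior powers of the groups of $S(F)$-units.
\end{corollary}

\begin{corollary}[\ref{av}]
Let $A/K$ be a non-zero abelian variety. Conjecture \ref{PR-conj} is false for $T_p(A)$ if $[K:\QQ]\ge3$. It is also false if $\End(A_{\overline K})=\ZZ$ and $A$ is not an elliptic curve over $K=\QQ$.
\end{corollary}

\section{Linear forms on Galois cohomology}

\subsection{The set-up}

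Fix a finite set of places $\Sigma\supseteq S$ such that $\cO_{K,\Sigma}$ has trivial class group, and put
\[
\cL_n=K\bigl(\mu_{p^n},(\cO_{K,\Sigma}^\times)^{1/p^n}\bigr),\qquad\cL=\bigcup_n\cL_n .
\]
The extension $\cL/K$ is Galois, solvable and unramified outside $\Sigma$. We call a prime $\fq\notin\Sigma$ \emph{$n$-auxiliary} if it splits completely in $\cL_n$ and $K(\fq)\subseteq\cK$.

\begin{lemma}\label{aux}
If $\fq$ is $n$-auxiliary, then $K(\fq)$ contains a cyclic extension $K[\fq,n]$ of $K$ of degree $p^n$ that is totally ramified at $\fq$.
\end{lemma}

\begin{proof}
Consider the largest subfield of the ray class field modulo $\fq$ in which all places of $\Sigma$ split completely. By the choice of $\Sigma$, its Galois group is the quotient of $(\cO_K/\fq)^\times$ by the image of $\cO_{K,\Sigma}^\times$, and this is also the inertia group at $\fq$. The group is cyclic. Its order is divisible by $p^n$, because $p^n$ divides $\mathrm{N}\fq-1$ and every $\Sigma$-unit is a $p^n$-th power modulo $\fq$.
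\end{proof}

\subsection{Evaluation of cocycles}

Let $\mathcal{H}$ be the absolute Galois group of $K(T)\cK$. It is normal in $G_K$ and acts trivially on every $T_F$. For $\lambda\in\Hom_\cO(T,\cO)$ and $\delta\in\mathcal{H}$ we therefore have well-defined $\cO[\Delta_F]$-linear maps
\[
\varphi_{\lambda,\delta}\colon H^1(G_{K,U},T_F)\to\cO[\Delta_F],\qquad x\mapsto\lambda(x(\delta)),
\]
where $\lambda$ is extended linearly. They are compatible with corestriction and with enlarging $U$.

Let $\eta$ be a rational system of rank $r$ and exponent $t$. Given pairs $(\lambda_i,\delta_i)$ for $1\le i\le r$, we write $\varphi_i=\varphi_{\lambda_i,\delta_i}$ and
\[
\theta_F=(\varphi_1\wedge\dots\wedge\varphi_r)(\eta_F)\in E[\Delta_F].
\]
For $F\subseteq F'$, the projection $E[\Delta_{F'}]\to E[\Delta_F]$ then sends
\begin{equation}\label{theta-norm}
\theta_{F'}\longmapsto\prod_{\fq\in S(F')\setminus S(F)}P_\fq(\Fr_\fq^{-1})^t\cdot\theta_F .
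\end{equation}

For a character $\chi$ of $\Delta_F$, put $V_\chi=V\otimes\chi^{-1}$. When $E$ is large enough, $E\otimes M_F$ is the direct sum of the spaces $H^1(G_{K,S(F)},V_\chi)$. We write $\eta_F^\chi$ for the component of $\eta_F$ in $\exprod_E^rH^1(G_{K,S(F)},V_\chi)$.

\begin{lemma}\label{separate}
Let $\Lambda$ be a subset of $\Hom_\cO(T,\cO)$ whose common kernel in $V$ contains no non-zero subrepresentation. If $\eta_F^\chi\ne0$, then there are $\lambda_i\in\Lambda$ and $\delta_i\in\mathcal{H}$ such that $\chi(\theta_F)\ne0$.
\end{lemma}

\begin{proof}
It suffices to show that the linear forms $x\mapsto\lambda(x(\delta))$ span the dual of the finite-dimensional space $H^1(G_{K,S(F)},V_\chi)$. Suppose that they all vanish on $x$. The span of $x(\mathcal{H})$ is a subrepresentation killed by $\Lambda$, so it is zero. Hence $x$ is inflated from $H^1(G_K/\mathcal{H},V_\chi)$. We claim that this group vanishes.

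Let $G$ be the image of $G_K$ in $\mathrm{GL}(V_\chi)$, and let $Z$ be the kernel of $G_K/\mathcal{H}\to G$. The group $Z$ injects into the abelian group $\Gal(\cK/K)$, so it is central. Thus $H^1(Z,V_\chi)^G=\Hom(Z,V_\chi^G)=0$.

Let $\fg$ be the Lie algebra of $G$. By Hypothesis \ref{hyp-V}, $V_\chi$ is a faithful semisimple $\fg$-module without non-zero invariants. So $\fg$ is reductive and $H^1(\fg,V_\chi)=0$ by \cite[Thm.~10]{HS}. Lazard's isomorphism $H^1(G,V_\chi)\cong H^1(\fg,V_\chi)^G$ \cite[V.2.4.10]{La} gives $H^1(G,V_\chi)=0$. The claim follows by inflation and restriction.
\end{proof}

\subsection{Eigenvalues of small multiplicity}

\begin{definition}
We say that $V$ satisfies $(\mathrm{M}_k)$ if, after enlarging $E$, there are an element $\tau\in G_{\cL\cK}$ and an eigenvalue $\alpha\in1+p\cO$ of $\tau$ on $V$ such that
\begin{enumerate}
\item $\alpha$ has algebraic multiplicity $k$;
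\item if $\beta\neq\alpha$ is an eigenvalue of $\tau$, then $\beta/\alpha$ is not a root of unity of $p$-power order;
\item $(\tau-\alpha)V$ contains no non-zero subrepresentation of $V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{mult}
The condition $(\mathrm{M}_d)$ always holds. If $V$ is strongly irreducible, then $(\mathrm{M}_1)$ holds.
\end{lemma}

\begin{proof}
For the first claim take $\tau=1$ and $\alpha=1$.

For the second, let $\fg$ be the Lie algebra over $\QQ_p$ of the image of $G_K$ in $\mathrm{GL}(V)$. It acts absolutely irreducibly, so it is reductive and its centre acts by scalars. The semisimple algebra $\fs=[\fg,\fg]$ therefore also acts absolutely irreducibly. As $\Gal(\cL\cK/K)$ is solvable, $\fs$ is contained in the Lie algebra of the image of $G_{\cL\cK}$.

The highest weight of the irreducible representation $V\otimes_E\overline E$ of $\fs\otimes_{\QQ_p}\overline E$ has multiplicity one. Hence some element of $\fs\otimes_{\QQ_p}\overline E$ has a simple eigenvalue. This is a Zariski open condition, and $\fs$ is Zariski dense in $\fs\otimes_{\QQ_p}\overline E$. So some $\xi\in\fs$ has a simple eigenvalue.

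For large $j$, the automorphism $\exp(p^j\xi)$ is the image of an element $\tau\in G_{\cL\cK}$. It has a simple eigenvalue $\alpha$, and all of its eigenvalues lie in the torsion-free group $1+p^2\cO$. This gives (1) and (2), and (3) holds because $V$ is irreducible.
\end{proof}

\section{Denominators of Euler systems}

\subsection{The statement of the key result}

\begin{proposition}\label{key}
Let $\eta$ be a rational system of rank $r$ and exponent $t$, and suppose that $V$ satisfies $(\mathrm{M}_k)$ with $kt<r$. Let $F_0\in\Omega$ and let $\chi$ be a character of $\Delta_{F_0}$ such that $\eta_{F_0}^\chi\neq0$. Assume that
\begin{equation}\label{gamma}
\det(1-\gamma\mid V_\chi)\neq0\quad\text{for some }\gamma\in G_\cL .
\end{equation}
Then there are a constant $c>0$ and fields $F\in\Omega$ of arbitrarily large degree such that
\begin{equation}\label{growth}
\den(\eta_F)\ge c\,[F:K]^{\kappa},\qquad\kappa=\frac{1}{(r+3)(2d(t+1)+1)}.
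\end{equation}
\end{proposition}

\subsection{The proof of Proposition \ref{key}}

\subsubsection{Parameters}

Let $\tau$ and $\alpha$ be as in $(\mathrm{M}_k)$, and let $\Lambda$ be the set of $\lambda\in\Hom_\cO(T,\cO)$ with $\lambda\circ\tau=\alpha\lambda$. Its common kernel in $V$ is $(\tau-\alpha)V$. By Lemma \ref{separate} we may fix $\lambda_i\in\Lambda$ and $\delta_i\in\mathcal{H}$, for $1\le i\le r$, such that
\[
D:=\chi(\theta_{F_0})\ne0 .
\]
Put $e=v(\det(1-\gamma\mid V_\chi))$. These data remain fixed.

Let $a>e$ be an integer and put $q=p^a$. Consider the polynomial
\[
\Pi(X)=\det\bigl(1-\alpha^{-q^2}(1+X)^q\,\tau^{q^2}\mid T\bigr)=\prod_\beta\bigl(1-(\beta/\alpha)^{q^2}(1+X)^q\bigr),
\]
where $\beta$ runs over the eigenvalues of $\tau$ with multiplicity. Each of the $k$ factors with $\beta=\alpha$ has lowest term $-qX$. Each other factor has a non-zero constant term, whose valuation is at most $2a$ plus a constant independent of $a$. Hence
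\begin{equation}\label{Pi}
\Pi(X)=X^kQ(X),\qquad Q\in\cO[X],\qquad v(Q(0))\le b:=2da+b_0,
\end{equation}
for an integer $b_0\ge0$ independent of $a$. We put
\[
N=a+(t+1)b,\qquad n=N+r .
\]

\subsubsection{The field $F'$}

By the Chebotarev density theorem there are distinct $n$-auxiliary primes $\fq_0,\dots,\fq_{r+1}$ outside $S(F_0)$ whose Frobenius elements are conjugate to $\gamma$ on $\cL_nF_0K(T/p^nT)$. Since $n>e$, equation \eqref{euler-factor} gives
\begin{equation}\label{cost}
v\bigl(\chi(P_{\fq_i}(\Fr_{\fq_i}^{-1}))\bigr)=e\qquad(0\le i\le r+1).
\end{equation}

Let $F'$ be the compositum of $F_0$ and the fields $K[\fq_i,n]$. Choose $\sigma_i\in G_K$ in an inertia group at $\fq_i$ so that it generates $\Gal(K[\fq_i,n]/K)$. Then $\sigma_i$ acts trivially on $T$, on $\cL$, on $F_0$ and on $K[\fq_j,n]$ for $j\neq i$. In particular $\Delta_{F'}$ is the direct product of $\Delta_{F_0}$ and the cyclic groups of order $p^n$ generated by the $\sigma_i$.

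Define finite rings
\begin{gather*}
R=(\cO/p^N)[X,Y_1,\dots,Y_r]\big/\bigl((X^r)+(Y_1,\dots,Y_r)^2\bigr),\\
R_0=R/(p^{N-b},X),\qquad R_1=R/(p^{N-b},Y_1,\dots,Y_r).
\end{gather*}
Let $\vartheta\colon\Delta_{F'}\to R^\times$ be the character that equals $\chi^{-1}$ on $\Delta_{F_0}$ and satisfies
\[
\vartheta(\sigma_0)=\alpha^{-q}(1+X),\qquad\vartheta(\sigma_i)=1+Y_i\quad(1\le i\le r),\qquad\vartheta(\sigma_{r+1})=1+q .
\]
It is well defined because $n=N+r$, so that each of these values has order dividing $p^n$. Let $\pi\colon\cO[\Delta_{F'}]\to R$ be the ring homomorphism with $\pi(u)=\vartheta(u)^{-1}$ for $u\in\Delta_{F'}$. It induces an equivariant map $T_{F'}\to T\otimes R$, where $u\in G_K$ acts on the target as $u\otimes\vartheta(u)$.

\subsubsection{The field $F$}

Write $[u,u']=uu'u^{-1}u'^{-1}$, and define elements of $G_K$ by
\[
g=\tau^q\sigma_0,\qquad w=g^q\,[\sigma_{r+1},g]^{-1}\prod_{i=1}^r[\sigma_i,\delta_i].
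\]
The elements $\tau$ and $\sigma_i$ lie in the normal subgroup $G_\cL$, so $w\in G_\cL$. The commutators in $w$ act trivially on $T$ and on $F'$, and $\tau$ acts trivially on $F'$. Therefore
\begin{equation}\label{w-action}
w\text{ acts on }T\otimes R\text{ as }\alpha^{-q^2}(1+X)^q\,\tau^{q^2}.
\end{equation}

There are only finitely many continuous cocycles $G_{K,S(F')}\to T\otimes R_0$. Choose a finite Galois extension $L/K$ containing $\cL_nF'K(T/p^nT)$ such that all of them factor through $\Gal(L/K)$. By the Chebotarev density theorem there is an $n$-auxiliary prime $\fl\notin S(F')$, unramified in $L$, with a Frobenius element $f\in G_K$ that agrees with $w$ on $L$. We put
\[
F=F'K[\fl,n].
\]
Since $\mathrm{N}\fl\equiv1\pmod{p^n}$, equations \eqref{euler-factor} and \eqref{w-action} show that
\begin{equation}\label{Pl}
\pi\bigl(P_\fl(\Fr_\fl^{-1})\bigr)=\Pi(X).
\end{equation}

\subsubsection{Classes corestricted from $F$}

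\begin{lemma}\label{vanish}
For every $x\in M_F$ and every $1\le i\le r$, the image of $\pi(\varphi_i(\cores_{F/F'}x))$ in $R_1$ is divisible by $X$.
\end{lemma}

\begin{proof}
Let $I$ be the inertia group at $\fl$ in the decomposition group containing $f$. Choose $\sigma\in I$ that generates the maximal pro-$p$ quotient of $I$ topologically. Then $\Delta_F=\Delta_{F'}\times\langle\sigma\rangle$. Extend $\vartheta$ to a character of $\Delta_F$ with values in the units of $\widetilde R=R[Z]/(Z^2)$ by setting $\vartheta(\sigma)=1+Z$.

Represent $x$ by a cocycle $G_{K,S(F)}\to T_F$. Let $\tilde x$, $x'$ and $x_0$ be the resulting cocycles with values in $T\otimes\widetilde R$, $T\otimes R$ and $T\otimes R_0$.

The kernel of the map from $I$ to its maximal pro-$p$ quotient has order prime to $p$ and acts trivially on $T\otimes\widetilde R$, so $\tilde x$ vanishes on it. Modulo this kernel we have $f\sigma=\sigma^mf$, where $m=\mathrm{N}\fl$. Note that $m=1$ in $R$. Evaluating $\tilde x$ on both sides gives
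\begin{equation}\label{tame}
Z\,\tilde x(f)=\bigl(f-(1+\sigma+\dots+\sigma^{m-1})\bigr)\tilde x(\sigma).
\end{equation}

We first show that $x_0$ is unramified at $\fl$. Modulo $Z$, equation \eqref{tame} reads $(f-1)x'(\sigma)=0$. Multiplying by the adjugate of $f-1$ and using \eqref{w-action}, we obtain $\Pi(X)x'(\sigma)=0$. As $k<r$, we may take the coefficient of $X^k$. By \eqref{Pi}, it follows that $Q(0)$ annihilates the reduction of $x'(\sigma)$ modulo $X$. This reduction lies in a free $\cO/p^N$-module, so it is divisible by $p^{N-b}$. Thus $x_0(\sigma)=0$.

Consequently $x_0$ vanishes on all inertia groups at $\fl$ and is a cocycle of $G_{K,S(F')}$. By the choice of $L$ we get
\begin{equation}\label{f-w}
x_0(f)=x_0(w).
\end{equation}

Next reduce \eqref{tame} modulo $(p^{N-b},X)$. There $\tilde x(\sigma)=Zy$ for some $y\in T\otimes R_0$, and the coefficient of $Z$ gives $x_0(f)=(f-1)y$. Let $\lambda\in\Lambda$, regarded as a map $T\otimes R_0\to R_0$. By the definition of $\vartheta(\sigma_0)$ we have $\lambda\circ g=\lambda$, and hence $\lambda\circ f=\lambda\circ w=\lambda$. So
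\begin{equation}\label{lambda-f}
\lambda(x_0(f))=0 .
\end{equation}

It remains to compute $\lambda(x_0(w))$. The map $\lambda\circ x_0$ is a homomorphism on the subgroup of $G_K$ that fixes $\lambda$. This subgroup contains $g$ and each commutator occurring in $w$. Moreover, if the actions of $u$ and $u'$ on $T\otimes R_0$ commute, then
\[
x_0([u,u'])=(u-1)x_0(u')-(u'-1)x_0(u).
\]
The element $\sigma_{r+1}$ acts as $1+q$, the element $\sigma_j$ acts as $1+Y_j$ for $1\le j\le r$, and $\delta_j$ acts trivially. Hence
\[
\lambda(x_0([\sigma_{r+1},g]))=q\,\lambda(x_0(g)),\qquad\lambda(x_0([\sigma_j,\delta_j]))=Y_j\,\lambda(x_0(\delta_j)).
\]
The first of these cancels the contribution of $g^q$. With \eqref{f-w} and \eqref{lambda-f} we conclude that
\[
0=\lambda(x_0(w))=\sum_{j=1}^rY_j\,\lambda(x_0(\delta_j))\quad\text{in }R_0 .
\]
The elements $1,Y_1,\dots,Y_r$ form a basis of $R_0$ over $\cO/p^{N-b}$. So each $\lambda(x_0(\delta_j))$ vanishes modulo $(Y_1,\dots,Y_r)$. Taking $\lambda=\lambda_i$ and $j=i$, we find that $\pi(\varphi_i(\cores_{F/F'}x))$ vanishes in $R_0/(Y_1,\dots,Y_r)=R_1/(X)$.
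\end{proof}

\subsubsection{Completion of the proof}

Let $p^h$ be the larger of $\den(\eta_F)$ and $\den(\eta_{F'})$. Then $p^h\theta_F\in\cO[\Delta_F]$ and $p^h\theta_{F'}\in\cO[\Delta_{F'}]$.

The element $p^h\eta_F$ is a sum of products $x_1\wedge\dots\wedge x_r$ with $x_j\in M_F$. By Lemma \ref{vanish}, every entry of each matrix $(\varphi_i(x_j))$ maps into $XR_1$. Since $X^r=0$, the image of $p^h\theta_F$ in $R_1$ is zero. Equations \eqref{theta-norm}, \eqref{Pi} and \eqref{Pl} now give
\[
X^{kt}Q(X)^t\cdot\pi(p^h\theta_{F'})=0\quad\text{in }R_1=(\cO/p^{N-b})[X]/(X^r).
\]
As $kt<r$, we may take the coefficient of $X^{kt}$. The constant term of $\pi(p^h\theta_{F'})$ is therefore annihilated by $Q(0)^t$ in $\cO/p^{N-b}$. So it is divisible by $p^{N-(t+1)b}=p^a$.

Modulo $(p^a,X,Y_1,\dots,Y_r)$, the homomorphism $\pi$ agrees with the inflation of $\chi$ to $\Delta_{F'}$. Hence $p^a$ divides $p^h\chi(\theta_{F'})$. By \eqref{theta-norm} and \eqref{cost}, the valuation of $\chi(\theta_{F'})$ is $t(r+2)e+v(D)$. Thus
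\[
h\ge a-t(r+2)e-v(D).
\]
On the other hand,
\[
p^a\le[F':K]\le[F:K]=[F_0:K]\,p^{(r+3)n},
\]
and $(r+3)n-a/\kappa$ is independent of $a$. So at least one of $F$ and $F'$ satisfies \eqref{growth}, with a constant $c$ independent of $a$. Letting $a$ tend to infinity proves Proposition \ref{key}.\qed

\subsection{Removing the condition \eqref{gamma}}

Suppose that $\chi$ is ramified at a prime $\fr\notin\Sigma$. The inertia groups at $\fr$ act trivially on $V$ and on $\cL$, and one of their elements acts on $V_\chi$ as a scalar different from $1$. So \eqref{gamma} holds for every such $\chi$.

The next lemma shows that these characters suffice. It is the only step in the proof of Theorem \ref{main} that uses $K_\infty$. Its proof is an averaging argument of the kind used by Kriz and Nordentoft \cite{KN}.

\begin{lemma}\label{tame-char}
Let $\eta\in\ES_r^t(T,\cK)$ be non-zero. Then $\eta_F^\chi\neq0$ for some $F\in\Omega$ and some character $\chi$ of $\Delta_F$ that is ramified at a prime outside $\Sigma$.
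\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{separate} we may choose $F_0\in\Omega$, a character $\psi$ of $\Delta_{F_0}$ and pairs $(\lambda_i,\delta_i)$ such that $D=\psi(\theta_{F_0})$ is non-zero. Since $\eta$ is an Euler system, all the elements $\theta_F$ have coefficients in $\cO$.

Let $K_j$ be the $j$-th layer of $K_\infty/K$, and put $F_j=F_0K_j$ and $\Gamma=\Gal(K_\infty/K)$. As $S(F_j)=S(F_0)$, the elements $\theta_{F_j}$ define an element of $\cO[[\Gal(F_0K_\infty/K)]]$. Let $\Theta\in\cO[[\Gamma]]$ be its image under the homomorphism $u\mapsto\psi(u)\,u|_{K_\infty}$. The augmentation of $\Theta$ is $D$.

Fix $n>v(D)$. The $n$-auxiliary primes have positive density, while the primes that split completely in $K_\infty$ have density zero. So there is an $n$-auxiliary prime $\fr\notin S(F_0)$ whose Frobenius element in $\Gamma$ has infinite order.

Let $J$ be the inertia group at $\fr$ in $F_jK[\fr,n]/K$; it has order $p^n$. By assumption, $\theta_{F_jK[\fr,n]}$ is killed by every character that is non-trivial on $J$. It is therefore invariant under $J$, and so it is an integral multiple of $\sum_{u\in J}u$. By \eqref{theta-norm},
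\[
P_\fr(\Fr_\fr^{-1})^t\,\theta_{F_j}\in p^n\cO[\Delta_{F_j}]\quad\text{for all }j .
\]
Hence $P^t\Theta\in p^n\cO[[\Gamma]]$, where $P$ is the image of $P_\fr(\Fr_\fr^{-1})$ in $\cO[[\Gamma]]$.

Now $P$ is a polynomial with constant term $1$ in an element of $\Gamma$ of infinite order. It is therefore non-zero modulo a uniformiser of $\cO$, which is a prime element of $\cO[[\Gamma]]$. It follows that $\Theta\in p^n\cO[[\Gamma]]$. This contradicts $n>v(D)$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $V$ satisfies $(\mathrm{M}_k)$ with $kt<r$. This is so if $V$ is strongly irreducible and $t<r$, and also if $dt<r$. Then, for every non-zero $\eta\in\ES_r^t(T,\cK)$, there is a constant $c>0$ such that \eqref{growth} holds for fields $F\in\Omega$ of arbitrarily large degree. In particular,
\[
\PR_r^t(T,\cK)=0 .
\]
\end{theorem}

\begin{proof}
The two sufficient conditions are given by Lemma \ref{mult}. Lemma \ref{tame-char} provides a non-zero component of $\eta$ for which \eqref{gamma} holds, and Proposition \ref{key} then gives \eqref{growth}. A Perrin-Riou system is an Euler system all of whose denominators are $1$, so it must be zero.
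\end{proof}

Theorem \ref{main-pre} is the case $t=1$.

\begin{remark}
The proof uses the polynomial $P_\fq$ only modulo $\mathrm{N}\fq-1$. The theorem therefore holds for every normalisation of the Euler factors that is congruent to ours modulo $\mathrm{N}\fq-1$.
\end{remark}

\begin{remark}\label{upper}
Every $x\in\bidual^rM_F$ satisfies $\den(x)\le[F:K]^{r+1}$. To see this, let $M$ be the image of $M_F$ in $E\otimes M_F$, let $\mathfrak{M}$ be the maximal order of $E[\Delta_F]$, and put $m=[F:K]$. Then $m\mathfrak{M}\subseteq\cO[\Delta_F]$. So for each $\varphi\in\Hom_{\mathfrak{M}}(\mathfrak{M}M,\mathfrak{M})$, the map $m\varphi$ sends $M$ into $\cO[\Delta_F]$. As $\mathfrak{M}M$ is projective over $\mathfrak{M}$, the element $m^rx$ lies in $\exprod^r_{\mathfrak{M}}\mathfrak{M}M$. This is the $\mathfrak{M}$-span of the image of $\exprod^rM_F$, so $m^{r+1}x$ lies in that image.
\end{remark}

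\subsection{Systems of exponent equal to the rank}

We now show that the condition $t<r$ cannot be weakened. The construction is the rank reduction of Rubin \cite[\S6]{Ru1} and Perrin-Riou \cite[\S1.2.3]{PR}.

\begin{proposition}\label{sharp}
If $\ES_s(T,\cK)\ne0$ and $1\le r\le s$, then $\PR_r^r(T,\cK)\neq0$.
\end{proposition}

\begin{proof}
Let $\eta\in\ES_s(T,\cK)$ be non-zero. By Lemma \ref{separate}, choose $\varphi_i=\varphi_{\lambda_i,\delta_i}$ for $1\le i\le s$ so that $\theta_{F_0}\ne0$ for some $F_0$. The $\lambda_i$ may be taken over the original ring $\cO$.

For $F\in\Omega$, define $y_{i,F}\in E\otimes M_F$ by requiring that
\[
\varphi(y_{i,F})=(\varphi_1\wedge\dots\wedge\varphi_{i-1}\wedge\varphi\wedge\varphi_{i+1}\wedge\dots\wedge\varphi_s)(\eta_F)
\]
for all $\varphi\in\Hom_{\cO[\Delta_F]}(M_F,\cO[\Delta_F])$. On a product $x_1\wedge\dots\wedge x_s$, this operation is the expansion of a determinant along its $i$-th row. It therefore commutes with corestriction and with enlarging the set of places. So $(y_{i,F})_F$ is a rational system of rank one and exponent one.

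The displayed values lie in $\cO[\Delta_F]$. Taking the coefficient of the identity identifies $\Hom_{\cO[\Delta_F]}(M_F,\cO[\Delta_F])$ with $\Hom_\cO(M_F,\cO)$. Hence $y_{i,F}$ lies in the image of $M_F$.

The elements $\zeta_F=y_{1,F}\wedge\dots\wedge y_{r,F}$ thus form a Perrin-Riou system of rank $r$ and exponent $r$. Finally, $\varphi_j(y_{i,F})$ equals $\theta_F$ if $i=j$ and is zero otherwise. So $(\varphi_1\wedge\dots\wedge\varphi_r)(\zeta_{F_0})=\theta_{F_0}^r$, which is non-zero because $E[\Delta_{F_0}]$ is reduced.
\end{proof}

\begin{remark}
Determinants of cohomology supply systems to which Theorem \ref{main} and Proposition \ref{sharp} apply. Suppose that $p$ is odd, that $s=d_-(V)$ is positive, and that each $M_F$ is $\cO$-torsion-free. Suppose also that $\cK=\cK'K_\infty$ is pro-$p$, where $\cK'$ is unramified at $S$, and $K_\infty$ is disjoint from the Hilbert class field of $K$ and has no completely split finite place.

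Burns and Sano \cite{BS} construct a homomorphism to $\ES_s(T,\cK)$ from an inverse limit of determinants, which is free of rank one over $\cO[[\Gal(\cK/K)]]$. By Daoud \cite[\S3.2]{Da}, this homomorphism is injective if the weak Leopoldt conjecture holds for $T$ over $FK_\infty$ for every finite subextension $F$ of $\cK'/K$. In that case, if $V$ is strongly irreducible and $s\ge2$, then $\ES_s(T,\cK)$ contains a free module of rank one, none of whose non-zero elements is a Perrin-Riou system.
\end{remark}

\section{Applications to arithmetic}

\subsection{The multiplicative group}

\subsubsection{The set-up}

Let $r$ be the number of archimedean places of $K$, let $S$ consist of the archimedean and $p$-adic places, and let $\cK$ be the maximal abelian extension of $K$ in which all archimedean places split completely. Fix a place of $\cK$ above each archimedean place of $K$, and one above a $p$-adic place. For $F\in\Omega$, denote their restrictions to $F$ by $w_1,\dots,w_r$ and $w_0$.

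Put $U_F=\cO_{F,S(F)}^\times$, and let $e_\chi$ be the idempotent of a complex character $\chi$ of $\Delta_F$. The Rubin--Stark element
\[
\varepsilon_F\in\RR\otimes\exprod^r_{\ZZ[\Delta_F]}U_F
\]
is the element that the $r$-th exterior power of the Dirichlet regulator sends to
\[
\Bigl(\lim_{z\to0}z^{-r}\sum_\chi L_{S(F)}(\chi^{-1},z)e_\chi\Bigr)\cdot(w_1-w_0)\wedge\dots\wedge(w_r-w_0).
\]
These elements satisfy the relations of Definition \ref{system-def} with $t=1$ and $P_\fq(x)=1-x$; see \cite[Prop.~6.1]{Ru1} and \cite[Prop.~3.5]{Sa}. If $\chi$ is non-trivial on the decomposition group of every finite place in $S(F)$, then $L_{S(F)}(\chi^{-1},z)$ has order exactly $r$ at $z=0$, and $e_\chi\varepsilon_F\neq0$. Stark's conjecture predicts that $\varepsilon_F$ is rational, that is, lies in $\QQ\otimes\exprod^r_{\ZZ[\Delta_F]}U_F$.

\subsubsection{Denominators of Rubin--Stark elements}

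\begin{corollary}\label{stark}
Suppose that $r\ge2$. There is no positive integer $m$ such that $m\varepsilon_F$ lies in the image of $\exprod^r_{\ZZ[\Delta_F]}U_F$ for all $F\in\Omega$.

More precisely, suppose that every $\varepsilon_F$ is rational. Then there are $c>0$ and fields $F\in\Omega$ of arbitrarily large degree for which the $p$-part of the order of $\varepsilon_F$ modulo this image is at least $c\,[F:K]^{1/(5r+15)}$.
\end{corollary}

\begin{proof}
If some $\varepsilon_F$ is not rational, then the first claim is clear. So it is enough to prove the second.

Take $T=\ZZ_p(1)$. Kummer theory gives $M_F=\ZZ_p\otimes U_F$. The family $(\varepsilon_F)_F$ is thus a rational system of rank $r$ and exponent one, and $\den(\varepsilon_F)$ is the $p$-part of the order in question. The condition $(\mathrm{M}_1)$ holds because $d=1$.

Choose a $1$-auxiliary prime $\fr$, and a layer $K_j$ of the cyclotomic $\ZZ_p$-extension in which every $p$-adic place of $K$ ramifies. Put $F_0=K[\fr,1]K_j$, and let $\chi$ be the product of faithful characters of $\Gal(K[\fr,1]/K)$ and $\Gal(K_j/K)$. Then $\chi$ is ramified at every finite place of $S(F_0)$, so $\varepsilon_{F_0}^\chi\neq0$. It satisfies \eqref{gamma} because it is ramified at $\fr\notin\Sigma$. Now apply Proposition \ref{key} with $d=t=1$.
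\end{proof}

\subsection{Abelian varieties and elliptic curves}

We return to an arbitrary field $\cK$ satisfying Hypothesis \ref{hyp-K}.

\begin{corollary}\label{av}
Let $A/K$ be an abelian variety of dimension $g\ge1$. Then $\PR_r(T_p(A),\cK)=0$ for all $r>2g$. If $\End(A_{\overline K})=\ZZ$, then the same holds for all $r\ge2$.

In particular, Conjecture \ref{PR-conj} is false for $T_p(A)$ if $[K:\QQ]\ge3$, and also if $\End(A_{\overline K})=\ZZ$ and $g[K:\QQ]\ge2$.
\end{corollary}

\begin{proof}
Put $V=\QQ_p\otimes T_p(A)$. By Faltings \cite{Fa}, for every finite extension $L/K$ the $G_L$-module $V$ is semisimple with endomorphism algebra $\QQ_p\otimes\End(A_L)$. Also $H^0(L,V)=0$, because $A(L)$ has finite torsion subgroup. So Hypothesis \ref{hyp-V} holds, and $V$ is strongly irreducible when $\End(A_{\overline K})=\ZZ$. The claims follow from Theorem \ref{main}, since $d=2g$ and $d_-(V)=g[K:\QQ]$.
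\end{proof}

Our last application includes the Rankin--Selberg setting, in which $d_-(V)=2$ and the Beilinson--Flach classes are expected to arise from a system of rank two (see \cite{LZ}).

\begin{corollary}
Let $C$ and $C'$ be elliptic curves over $\QQ$ without complex multiplication that are not isogenous over $\overline\QQ$. Let $T$ be a Tate twist of $T_p(C)\otimes T_p(C')$, or of $\Sym^mT_p(C)$ with $m\ge1$. Then $\PR_r(T,\cK)=0$ for all $r\ge2$.
\end{corollary}

\begin{proof}
By Serre \cite[\S6]{Se} and Faltings \cite{Fa}, the Lie algebra of the image of $G_\QQ$ acting on $T_p(C)\oplus T_p(C')$ contains $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Hence $V$ is strongly irreducible of dimension at least two, and Theorem \ref{main} applies.
\end{proof}

\end{document}
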